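\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\title{Shifting arbitrary free multiplicities\\ on Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Problem}[Thm]{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Der}{\mathrm{Der}_V}
\newcommand{\Ext}{\mathrm{Ext}}
\newenvironment{pf}[1][Proof.]{\par\noindent{\bf #1}\ }{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga proved that a free multiplicity with values in $\{0,1\}$ on a Coxeter arrangement stays free when an even constant $2k$ is added. We remove the restriction on the values. Any free multiplicity stays free, with the expected exponents, for all but finitely many $k$ if and only if its rank two localizations do. In type $A$ we classify all positive free multiplicities. This proves a conjecture of DiPasquale and settles the question there for every $k$.
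\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a finite irreducible reflection group acting on an $\ell$-dimensional Euclidean space $V$, with Coxeter number $h$ and Coxeter arrangement $\A$. Put $S=\R[V]$ and choose a linear form $\alpha_H$ with kernel $H$ for each $H\in\A$. A multiplicity $m:\A\to\mathbb{Z}_{\geq0}$ is called free if
\[
\D(m):=\{\delta\in\Der \mid \delta\alpha_H\in(\alpha_H^{m(H)})\ \text{for all } H\in\A\}
\]
is a free $S$-module \cite{zie}. The polynomial degrees of a homogeneous basis are the exponents of $m$.

Terao \cite{ter} showed that constant multiplicities are free. Using K.~Saito's primitive derivation, Yoshinaga \cite{yos} proved that if $m$ is free and takes values in $\{0,1\}$, then $m+2k$ is free for all $k\geq0$, with exponents raised by $kh$. This was extended to the multiplicities $2k-m$ by Abe and Yoshinaga \cite{ay}, and to those with values in $\{2k-1,2k,2k+1\}$ by Abe \cite{abe}. There are versions for $W$-invariant multiplicities \cite{atwk}, for well-generated complex reflection groups \cite{hmrs}, and for general universal derivations \cite{amrw}. In type $A$, the balanced multiplicities (defined below) are covered by \cite{ann,dip}, and $A_3$ is completely understood \cite{dfms}. We know of no result on a general Coxeter arrangement which allows an arbitrary $m$. Our aim is to give one.

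Let $L$ be the set of codimension two subspaces $X$ which lie in $h_X\geq3$ hyperplanes of $\A$. These hyperplanes form a dihedral Coxeter arrangement in $V/X$. The restriction $m_X$ of $m$ to it is always free, and we write $\Delta_X(m)\geq0$ for the difference of its two exponents. ``Almost all $k$'' means all but finitely many $k\in\mathbb{Z}_{\geq0}$. The main result is the following.

\begin{Thm}\label{thm:main}
Let $m:\A\to\mathbb{Z}_{\geq0}$ be any multiplicity.
\begin{itemize}
\item[(1)] The graded Betti numbers of $\D(m+2k)(kh)$ are the same for almost all $k$. For each $X\in L$, the number $\Delta_X(m+2k)$ takes one value $\Delta^\infty_X(m)\leq\Delta_X(m)$ for almost all $k$.
\item[(2)] Let $m$ be free with exponents $(d_1,\dots,d_\ell)$. Then $m+2k$ is free with exponents $(d_1+kh,\dots,d_\ell+kh)$ for almost all $k$ if and only if
\begin{equation}\label{eq:cond}
\Delta_X^\infty(m)=\Delta_X(m)\quad\text{for all }X\in L.
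\end{equation}
Condition (\ref{eq:cond}) holds whenever $\Delta_X(m)\leq1$ for all $X\in L$.
\end{itemize}
\end{Thm}
A basis is obtained in Theorem \ref{thm:bas}.

In types $ADE$, condition (\ref{eq:cond}) says that $m$ is \emph{balanced}, that is,
\[
m(H)\leq m(H')+m(H'')+1
\]
whenever $H,H',H''$ are the three hyperplanes containing some $X\in L$.

The words ``almost all'' cannot be replaced by ``all'' in general. In type $B_2$, every positive integer $k$ is exceptional for some $m$ with $\Delta_X(m)=0$ (Proposition \ref{prop:b2}). In types $D$ and $E$ we show that there are only finitely many exceptional multiplicities for each $W$, but we do not decide whether there are any. We do obtain statements for every $k$ in two situations. The first concerns all $W$, and reduces to Yoshinaga's theorem when $m\leq1$.

\begin{Thm}\label{thm:glue}
Let $m:\A\to\{0,1,2\}$ be such that the subarrangements $\{H\mid m(H)\neq0\}$ and $\{H\mid m(H)\neq2\}$ are free. Assume that every $m_X$ $(X\in L)$ which takes both values $0$ and $2$ takes each of them only once. Then $m$ is free, and $m+2k$ is free for all $k\geq0$, with exponents raised by $kh$.
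\end{Thm}

The second concerns the braid arrangement $\{x_i=x_j\}_{i\neq j\in I}$, with multiplicities $m_{ij}\geq1$. Call $v\in I$ a \emph{free vertex} if $m_{vi}+m_{vj}\leq m_{ij}+1$ for all distinct $i,j\neq v$. Call a triple $\{i,j,s\}$ odd or even according to the parity of $m_{ij}+m_{js}+m_{si}$, and let $q_U$ be the number of odd triples in $U\subset I$. DiPasquale \cite{dip} introduced the inequalities
\begin{equation}\label{eq:dv}
\sum (m_{ij}-m_{js}+m_{st}-m_{ti})^2\leq(|U|-1)\,q_U\qquad(U\subset I,\ |U|\geq4),
\end{equation}
where the sum runs over the $4$-cycles of the complete graph on $U$. He proved that they characterize freeness among balanced multiplicities, and conjectured the following classification.

\begin{Thm}\label{thm:braid}
A positive multiplicity on the braid arrangement is free if and only if it can be reduced, by successively deleting free vertices, to a balanced multiplicity satisfying (\ref{eq:dv}).
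\end{Thm}

Since $m+2k$ is positive for $k\geq1$, this decides its freeness in type $A$ for every $m$ and every $k\geq 1$. In particular, Yoshinaga's theorem holds in type $A$ for all balanced $m$, and its converse holds for all positive $m$ (\S\ref{sec:concl}).

\section{Known results on multi-Coxeter arrangements}\label{sec:known}

We collect the results that will be used. Write $|m|=\sum_Hm(H)$, and recall that $2|\A|=h\ell$. The module $\D(m)$ is reflexive, and localizations of free multiplicities are free \cite{zie,atw2}. By the Saito--Ziegler criterion \cite{zie}, $\ell$ homogeneous, $S$-independent elements of $\D(m)$ form a basis if and only if their degrees add up to $|m|$. Their determinant is then a constant multiple of $\prod_H\alpha_H^{m(H)}$.

Let $\nabla$ be the flat connection of $V$, let $E$ be the Euler vector field, and let $D$ be Saito's primitive derivation \cite{sai}. The vector field $\nabla_D^{-k}E$ is polynomial, $W$-invariant and of degree $kh+1$. Its Jacobian matrix $\Phi_k\in S\otimes\mathrm{End}(V)$ acts by $\Phi_k\delta=\nabla_\delta\nabla_D^{-k}E$, and $\Phi_0=1$.

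\begin{Thm}[\cite{yos,ay}]\label{thm:yos}
The map $\Phi_k:\Der\to\D(2k)$ is an isomorphism of degree $kh$. If $n:\A\to\{0,1\}$ is free with exponents $(d_i)$ and $k\geq1$, then $2k\pm n$ is free with exponents $(kh\pm d_i)$.\hfill$\square$
\end{Thm}

\begin{Thm}[\cite{wak}]\label{thm:wak}
Three lines in a plane with multiplicities $a\leq b\leq c$ have exponents $(a+b,c)$ if $c\geq a+b-1$. Otherwise their exponents differ by at most one.\hfill$\square$
\end{Thm}

In types $ADE$, therefore, $m$ is balanced if and only if $\Delta_X(m)\leq1$ for all $X\in L$.

\begin{Thm}\label{thm:known}
Let $m$ be a positive multiplicity on the braid arrangement.
\begin{itemize}
\item[(1)] {\normalfont\cite[Theorem 1.1]{dip}} If $m$ is balanced, then it is free if and only if it satisfies (\ref{eq:dv}).
\item[(2)] {\normalfont\cite[Theorem 1.1]{dfms}} If $|I|=4$ and $m$ is free, then $m$ has a free vertex, or $m_{ij}=n_i+n_j+\epsilon_{ij}$ with $n_i\in\mathbb{Z}_{\geq0}$ and $\epsilon_{ij}\in\{-1,0,1\}$.\hfill$\square$
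\end{itemize}
\end{Thm}

The ``if'' part of (1) rests on \cite{ann}. For $U=\{i,j,s,t\}$, inequality (\ref{eq:dv}) has the following consequence.
\begin{itemize}
\item[$(*)$] The sums $m_{ij}+m_{st}$, $m_{is}+m_{jt}$, $m_{it}+m_{js}$ differ by at most $2$. They are equal if all four triples in $U$ are even.
\end{itemize}

\section{Construction of a basis by deformation}\label{sec:basis}

For general $m$, the map $\Phi_k$ does not send $\D(m)$ into $\D(m+2k)$. We show instead that the modules $\Phi_k^{-1}\D(m+2k)$ belong to one algebraic family, and we deform a basis of $\D(m)$ along it.

Normalize $\alpha_H=\langle v_H,\cdot\rangle$ with $v_H$ a unit vector. Let $\pi_H$ be the orthogonal projection onto $\R v_H$, and put
\[
\omega=\sum_{H\in\A}\pi_H\,\frac{d\alpha_H}{\alpha_H}.
\]
This is the form defining the Dunkl connection of \cite{chl}. See \cite{aefy} for related links between multiderivations and Cherednik algebras.

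\begin{Lemma}\label{lem:conn}
$d\Phi_k=2k\,\Phi_k\,\omega$.
\end{Lemma}
\begin{pf}
Fix $H$, with reflection $s$, and write $y=\alpha_H$, $\pi=\pi_H$. By Theorem \ref{thm:yos} and the Saito--Ziegler criterion,
\begin{equation}\label{eq:psi}
\Phi_k=(1-\pi+y^{2k}\pi)\Psi,
\end{equation}
where $\Psi$ is a polynomial matrix and $y\nmid\det\Psi$. Since $\Phi_k(sx)=s\Phi_k(x)s$, we also have $\Psi(sx)=s\Psi(x)s$. Hence $\Psi|_H$ commutes with $\pi$. Therefore
\[
\Phi_k^{-1}d\Phi_k=2k\,\Psi^{-1}\pi\Psi\,\frac{dy}{y}+\Psi^{-1}d\Psi
\]
has the same polar part along $H$ as $2k\omega$. As $\det\Phi_k$ vanishes only on $\A$, the form $\Phi_k^{-1}d\Phi_k-2k\omega$ has polynomial coefficients. They are homogeneous of degree $-1$, so they vanish.
\end{pf}

Fix $m$, and put $G=\bigoplus_HS/(\alpha_H^{m(H)})$. Let $t$ be a new variable of degree $0$. The next lemma is the key step.

\begin{Lemma}\label{lem:fam}
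There is an $S[t]$-linear map $\Lambda(t):\Der[t]\to G[t]$, homogeneous after shifting the summands of $G$, such that $\Phi_k$ maps $\ker\Lambda(2k)$ isomorphically onto $\D(m+2k)$ for every $k\geq0$.
\end{Lemma}
\begin{pf}
Keep the notation of the previous proof. Using $V=H\oplus\R v_H$, expand rational functions as Laurent series in $y$ over the function field $\R(H)$. Then
\[
\omega(\partial/\partial y)=\pi/y+\sum_{j\geq0}C_jy^j,
\]
with $C_j$ homogeneous of degree $-j-1$. Define row vectors $\lambda_j\in V^*\otimes\R(H)(t)$ by
\begin{equation}\label{eq:rec}
\lambda_0=\alpha_H,\qquad \lambda_j\,\bigl(j+t(1-\pi)\bigr)=t\sum_{i<j}\lambda_iC_{j-1-i}\quad(j\geq1).
\end{equation}
The operator $j+t(1-\pi)$ has eigenvalues $j$ and $j+t$. So $\lambda_j$ is homogeneous of degree $-j$, and its denominator is a product of linear forms on $H$ and of factors $t+i$ with $i\geq1$. Let $q$ be a common denominator of this kind for the $\lambda_j$ with $j<m(H)$. Define the $H$-component of $\Lambda(t)$ by
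\[
\delta\longmapsto q\sum_{j<m(H)}y^j\lambda_j(\delta)\pmod{y^{m(H)}}.
\]

By (\ref{eq:psi}), $\alpha_H\circ\Phi_k=y^{2k}\sum_{j\geq0}\mu_jy^j$ with $\mu_0=g\alpha_H$ for some nonzero $g\in\R(H)$. By Lemma \ref{lem:conn}, the $\mu_j$ satisfy the recursion in (\ref{eq:rec}) with $t=2k$. Hence $\mu_j=g\lambda_j|_{t=2k}$ for all $j$. It follows that $(\Phi_k\delta)\alpha_H$ is divisible by $y^{m(H)+2k}$ exactly when the $H$-component of $\Lambda(2k)\delta$ vanishes. Since $\D(m+2k)\subset\D(2k)=\Phi_k\Der$, the lemma follows.
\end{pf}

Put $M=\ker\Lambda(t)$, and $M_\tau=M/(t-\tau)M$ for $\tau\in\R$. Each graded piece of $M$ is a free $\R[t]$-module of finite rank, so the Hilbert series of $M_\tau$ does not depend on $\tau$. Since $G[t]$ has no $\R[t]$-torsion, $M_\tau$ embeds in $\ker\Lambda(\tau)$. In particular $M_0\subset\D(m)$.

\begin{Lemma}\label{lem:gen}
For almost all $k$ we have $M_{2k}\cong\D(m+2k)(kh)$, and the graded Betti numbers of this module are independent of $k$.
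\end{Lemma}
\begin{pf}
By the snake lemma, $\ker\Lambda(\tau)/M_\tau$ is the kernel of $t-\tau$ on $\mathrm{coker}\,\Lambda(t)$. This cokernel has finitely many associated primes, so $M_\tau=\ker\Lambda(\tau)$ for all but finitely many $\tau$.

The Koszul complex of $M$ with respect to the coordinates of $V$ consists of free $\R[t]$-modules, and its homology is finitely generated over $\R[t]$. For $\tau$ outside the finite support of the torsion of this homology, taking homology commutes with setting $t=\tau$. The Betti numbers of $M_\tau$ are then the ranks of the graded pieces of the homology.
\end{pf}

It remains to compare $M_0$ with $\D(m)$. For a finitely generated graded $S$-module $N$, put
\[
\kappa_j(N)=\Bigl(z\frac{d}{dz}\Bigr)^j\Bigl[(1-z)^\ell\sum_d\dim N_d\,z^d\Bigr]_{z=1}.
\]
These numbers are additive in exact sequences, and $\kappa_j(N)=\sum_id_i^j$ if $N$ is free with a basis of degrees $d_i$. The support of $N$ has codimension at least $2$ if and only if $\kappa_0(N)=\kappa_1(N)=0$. In that case $\kappa_2(N)$ is twice the multiplicity of $N$ in codimension $2$. It is then nonnegative, and it vanishes exactly when the support has codimension at least $3$.

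The next lemma is a form of the local-global formula of Abe, Terao and Wakefield \cite{atw1}.

\begin{Lemma}\label{lem:kappa}
We have $\kappa_0(\D(m))=\ell$, $\kappa_1(\D(m))=|m|$ and
\begin{equation}\label{eq:kappa}
\kappa_2(\D(m))=\sum_Hm(H)^2+\sum_{X\in L}\Bigl(\frac{|m_X|^2+\Delta_X(m)^2}{2}-\sum_{H\supset X}m(H)^2\Bigr).
\end{equation}
The modules $\D(m)$ and $\D(m+2k)(kh)$ have the same $\kappa_0$ and $\kappa_1$, and
\begin{equation}\label{eq:diff}
\kappa_2(\D(m))-\kappa_2(\D(m+2k)(kh))=\frac12\sum_{X\in L}\bigl(\Delta_X(m)^2-\Delta_X(m+2k)^2\bigr).
\end{equation}
\end{Lemma}
\begin{pf}
Consider the exact sequence $0\to\D(m)\to\Der\to G\to C\to0$. The module $C$ is supported on the codimension two intersections $X$ of $\A$. This gives $\kappa_0$ and $\kappa_1$. It also gives $\kappa_2=\sum_Hm(H)^2+2\sum_Xc_X$, where $c_X$ is the length of $C$ at the generic point of $X$. The length $c_X$ depends only on $m_X$. If $m_X$ has exponents $(e,e')$, the same formula applied to $m_X$ gives
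\[
2c_X=e^2+e'^2-\sum_{H\supset X}m(H)^2,
\]
which is zero for $X\notin L$. This proves (\ref{eq:kappa}).

By Schur's lemma, $\sum_H\pi_H$ is the scalar $h/2$, and $\sum_{H\supset X}\pi_H$ acts on $X^\perp$ as $h_X/2$. Computing $\sum_{H'\neq H}\langle v_H,v_{H'}\rangle^2$ in two ways, we get
\begin{equation}\label{eq:h}
\sum_{X\in L,\ X\subset H}(h_X-2)=h-2\qquad(H\in\A).
\end{equation}
Now replace $m$ by $m+2k$ in (\ref{eq:kappa}), and put $w_H=2k\,m(H)+2k^2$. Apart from the terms $\Delta_X^2/2$, the right side increases by
\[
2\sum_Hw_H+\sum_{X\in L}(h_X-2)\sum_{H\supset X}w_H=h\sum_Hw_H=2kh|m|+\ell k^2h^2,
\]
where we used (\ref{eq:h}). Also $\kappa_1$ increases by $2k|\A|=\ell kh$. Shifting the degrees by $kh$ cancels both increases.
\end{pf}

We pass from codimension two to the whole space by a depth argument. The same mechanism underlies Yoshinaga's freeness criterion \cite{yos2}.

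\begin{Lemma}\label{lem:depth}
Let $0\to F'\to K\to F\to T\to0$ be an exact sequence of finitely generated $S$-modules, with $F'$ and $F$ free and $K$ reflexive. If the support of $T$ has codimension at least $3$, then $T=0$.
\end{Lemma}
\begin{pf}
Otherwise localize at a minimal prime of the support of $T$. There $F'$ and $F$ have depth at least $3$, and $K$ has depth at least $2$. So $K/F'$ has depth at least $2$, and $T$ has depth at least $1$. This is impossible for a nonzero module of finite length.
\end{pf}

\begin{Thm}\label{thm:bas}
Let $m$ be free and satisfy (\ref{eq:cond}), and let $\delta_1,\dots,\delta_\ell$ be a homogeneous basis of $\D(m)$. Then there are homogeneous $\delta_i(t)\in\Der[t]$ with $\delta_i(0)=\delta_i$ such that
\[
\nabla_{\delta_1(2k)}\nabla_D^{-k}E,\ \dots,\ \nabla_{\delta_\ell(2k)}\nabla_D^{-k}E
\]
lie in $\D(m+2k)$ for all $k$ and form a basis of it for almost all $k$.
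\end{Thm}
\begin{pf}
For large $k$, the modules $M_0$ and $\D(m+2k)(kh)$ have the same Hilbert series. By (\ref{eq:cond}) and Lemma \ref{lem:kappa}, the numbers $\kappa_0,\kappa_1,\kappa_2$ vanish on $\D(m)/M_0$. So this quotient is supported in codimension at least $3$.

Let $K_n$ be the kernel of $\Lambda(t)$ modulo $t^n$, so that $K_1=\D(m)$. As an $S$-module, $K_n$ is the kernel of a map from a free module to $G^{n}$. The associated primes of $G$ have height one, so $K_n$ is reflexive. For $n\geq2$ there is an exact sequence
\[
0\longrightarrow K_{n-1}\stackrel{t}{\longrightarrow}K_n\longrightarrow\D(m),
\]
and the image of the last map contains $M_0$. If $K_{n-1}$ is free over $S$, then that map is onto by Lemma \ref{lem:depth}, and $K_n$ is free. By induction, $K_n\to\D(m)$ is onto for every $n$.

In a fixed degree, $\Lambda(t)$ is a finite matrix over $\R[t]$. Its Smith normal form shows that, for large $n$, every solution modulo $t^n$ is congruent modulo $t$ to an exact solution. Hence each $\delta_i$ lifts to a homogeneous $\delta_i(t)\in M$.

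By Lemma \ref{lem:fam}, $\Phi_k\delta_i(2k)\in\D(m+2k)$. The determinant of the $\delta_i(t)$ is nonzero at $t=0$, so these vector fields are independent for almost all $k$. Their degrees add up to $|m|+\ell kh=|m+2k|$, and the Saito--Ziegler criterion applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}.]
Lemma \ref{lem:gen} gives the statement on Betti numbers. Applied to the dihedral arrangement in $V/X$, it gives the existence of $\Delta_X^\infty(m)$. For large $k$, the left side of (\ref{eq:diff}) equals $\kappa_2(\D(m)/M_0)\geq0$. In the dihedral case this reads $\Delta_X^\infty(m)\leq\Delta_X(m)$, which proves (1).

The ``if'' part of (2) is Theorem \ref{thm:bas}. Conversely, suppose that the exponents are raised by $kh$ for almost all $k$. For large $k$ the left side of (\ref{eq:diff}) then vanishes, while every term on the right is nonnegative. This gives (\ref{eq:cond}). Finally, $\Delta_X^\infty(m)\equiv|m_X|\equiv\Delta_X(m)\pmod 2$, so $\Delta_X(m)\leq1$ forces $\Delta_X^\infty(m)=\Delta_X(m)$.
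\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:glue}.]
Put $m^+=\max(m,1)$ and $m^-=\min(m,1)$. The multiplicities $m^-$ and $2-m^+$ are free and take values in $\{0,1\}$. By Theorem \ref{thm:yos}, the modules $\D(m^\pm+2k)(kh)$ and $\D(1+2k)(kh)$ are free for all $k\geq0$, with degrees independent of $k$. Consider the exact sequence
\begin{equation}\label{eq:mv}
0\to\D(m^++2k)\to\D(m+2k)\oplus\D(1+2k)\to\D(m^-+2k)\to T\to0.
\end{equation}

We claim that, for each $X\in L$, the exponents of $m_X+2k$ and $1+2k$ together are those of $m_X^++2k$ and $m_X^-+2k$ together. This is clear if $m_X$ omits $0$ or $2$. Otherwise, work on $V/X$ and subtract $kh_X$ from all degrees. By Theorem \ref{thm:yos}, the exponents for $1$, $m_X^-$ and $m_X^+$ are
\[
(1,h_X-1),\qquad(1,h_X-2),\qquad(2,h_X-1).
\]
Since $m^-\leq m\leq m^+$, the lower exponent for $m_X$ is $1$ or $2$, and the two exponents add up to $h_X$. We must show that they are $2$ and $h_X-2$. This is automatic for $h_X=3$. For $h_X\geq4$, an element of degree $1$ for $m_X^-$ lies in the module for $1$. If it also lies in the module for $m_X$, it lies in that for $m_X^+$, and hence is zero. The claim follows.

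Lemma \ref{lem:kappa} now gives $\kappa_j(T)=0$ for $j\leq2$, so $T=0$ by Lemma \ref{lem:depth}. Thus (\ref{eq:mv}) splits, and $\D(m+2k)(kh)$ is free with degrees independent of $k$.
\end{pf}

\section{Free multiplicities in type $A$}\label{sec:braid}

In this section $S=\R[x_i\mid i\in I]$, and all multiplicities are positive. For distinct $v,i,j$, put
\[
g^v_{ij}=m_{ij}+1-m_{vi}-m_{vj}.
\]
Thus $v$ is a free vertex if and only if all $g^v_{ij}\geq0$, and $m$ is balanced if and only if $g^v_{ij}\leq2$ for all $v,i,j$. Once $v$ is fixed we write $g_{ij}=g^v_{ij}$ and $p_i=m_{vi}$. For distinct $u,i,j\neq v$ we then have
\begin{gather}
m_{ij}=g_{ij}+p_i+p_j-1,\qquad g^u_{vi}=-g_{ui}-2(p_u-1),\label{eq:g1}\\
g^u_{ij}=g_{ij}-g_{ui}-g_{uj}-2(p_u-1).\label{eq:g2}
\end{gather}
Let $\mathbf{1}_{uw}$ denote the indicator function of the hyperplane $x_u=x_w$.

Put $I'=I\setminus\{v\}$, $S'=\R[x_i\mid i\in I']$ and $y_i=x_i-x_v$. Let $\D'$ be the $S'$-module of derivations for $m|_{I'}$. Forgetting the coefficient of $\partial/\partial x_v$ gives an exact sequence
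\begin{equation}\label{eq:elim}
0\to S\Bigl(-\sum_{i\in I'}p_i\Bigr)\to\D(m)\to S\otimes_{S'}\D'\stackrel{\rho}{\to}\bigoplus_{\{i,j\}\subset I'}S/(y_i^{p_i},y_j^{p_j}),
\end{equation}
where $\rho(\theta)=(\theta(x_i-x_j))$. Indeed, $\theta$ lifts to $\D(m)$ if and only if the congruences $f\equiv\theta x_i\pmod{y_i^{p_i}}$ have a common solution. Comparing coefficients of monomials in $x_v$ and the $y_i$, we see that this holds if and only if they are pairwise compatible.

If $g_{ij}\geq0$, then $(y_i-y_j)^{m_{ij}}\in(y_i^{p_i},y_j^{p_j})$, so the $\{i,j\}$-component of $\rho$ is zero. This recovers a fact from \cite{atw2}: \emph{if $v$ is a free vertex and $m|_{I'}$ is free, then $m$ is free.} We need to understand the case in which just one of the inequalities at $v$ fails.

\begin{Lemma}\label{lem:elim}
Let $m$ be free, and suppose that $\{u,w\}$ is the only pair in $I'$ with $g_{uw}<0$.
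\begin{itemize}
\item[(1)] The multiplicity $(m+\mathbf{1}_{uw})|_{I'}$ is free.
\item[(2)] For every $i\in I'\setminus\{u,w\}$, at least one of the following holds:
\begin{itemize}
\item[$(\mathrm{F}_i^u)$] $p_u=1$ and $g_{iu}=0$;
\item[$(\mathrm{F}_i^w)$] $p_w=1$ and $g_{iw}=0$;
\item[$(\mathrm{B}_i)$] $g_{iu}+g_{iw}\leq g_{uw}+2$.
\end{itemize}
\end{itemize}
\end{Lemma}
\begin{pf}
Put $\alpha=x_u-x_w$, $r=m_{uw}$ and
\[
\mathfrak{p}=(y_u,y_w),\qquad\mathfrak{c}=(y_u^{p_u},y_w^{p_w}),\qquad\mathfrak{q}=\mathfrak{c}:\alpha^r.
\]
Since $r\leq p_u+p_w-2$, we have $\alpha^r\notin\mathfrak{c}$, so $\mathfrak{q}$ is $\mathfrak{p}$-primary. The image $C$ of $\rho$ lies in $\alpha^r(S/\mathfrak{c})\cong(S/\mathfrak{q})(-r)$. The derivation $\prod_{i\in I'\setminus\{u\}}(x_u-x_i)^{m_{ui}}\,\partial/\partial x_u$ shows that $C$ contains an element $\alpha^rf$ with $f\notin\mathfrak{p}$. Hence $C$ has annihilator $\mathfrak{q}$.

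The modules $\D(m)$ and $\D'$ are free, so (\ref{eq:elim}) gives a free resolution of $C$ of length $2$. Thus $C$ is perfect of codimension $2$. Its dual $\Ext^2(C,S)$ has the same annihilator, and is cyclic by (\ref{eq:elim}). Therefore $\Ext^2(C,S)\cong(S/\mathfrak{q})(\sum_ip_i)$. Duality in the Artinian Gorenstein ring $\R[y_u,y_w]/(y_u^{p_u},y_w^{p_w})$ gives $\mathfrak{c}:\mathfrak{q}=\mathfrak{c}+(\alpha^r)$, and so
\[
\Ext^2(S/\mathfrak{q},S)\cong\bigl((\mathfrak{c}:\mathfrak{q})/\mathfrak{c}\bigr)(p_u+p_w)\cong(S/\mathfrak{q})(p_u+p_w-r).
\]
It follows that $C\cong\Ext^2(\Ext^2(C,S),S)$ is cyclic, generated in degree
\[
e=r+\sum_{i\in I'\setminus\{u,w\}}p_i.
\]
Identify $S/\mathfrak{p}$ with $S'/(\alpha)$. The image of $C$ in $(S/\mathfrak{p})(-r)$ is nonzero and cyclic. It is also the image of $\D'$ under $\theta\mapsto\theta\alpha/\alpha^r \bmod\alpha$. We obtain an exact sequence
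\[
0\to\D\bigl((m+\mathbf{1}_{uw})|_{I'}\bigr)\to\D'\to(S'/(\alpha))(-e)\to0.
\]
This proves (1). By Hilbert series, it also shows that adding $\mathbf{1}_{uw}$ replaces one exponent $e$ of $m|_{I'}$ by $e+1$.

For (2) we may localize and assume $I'=\{i,u,w\}$, so that $e=r+p_i$. We compare with the value of $e$ given by Theorem \ref{thm:wak}. If $m|_{I'}$ is balanced both before and after adding $\mathbf{1}_{uw}$, then $e=\lfloor(r+m_{iu}+m_{iw})/2\rfloor$. Hence $m_{iu}+m_{iw}-r\leq2p_i+1$, which is $(\mathrm{B}_i)$. Otherwise $e$ is one of $r$, $r+m_{iu}$, $r+m_{iw}$. The first is impossible, as $p_i\geq1$. The second gives $0\leq g_{iu}=1-p_u$, which is $(\mathrm{F}_i^u)$. The third gives $(\mathrm{F}_i^w)$.
\end{pf}

Note that in all three cases $g_{iu}=0$ or $g_{iw}=0$. Also $p_u$ and $p_w$ cannot both be $1$, since $g_{uw}<0$.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:braid}.]
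The ``if'' part follows from Theorem \ref{thm:known}(1) and the fact on free vertices recalled above. For the converse, by induction on $|I|$ and Theorem \ref{thm:known}(1), it suffices to show that a free multiplicity $m$ which is not balanced has a free vertex.

Fix $a,b\in I$ such that $\max_vg^v_{ab}\geq3$, and let $T$ be the set of vertices $v$ attaining this maximum. Let $v\in T$.

\medskip\noindent
\emph{Step 1. We have $g_{au}\geq0$ and $g_{bu}\geq0$ for all $u\notin\{v,a,b\}$.}

Apply Theorem \ref{thm:known}(2) to $\{v,a,b,u\}$. Suppose first that this set has a free vertex. By (\ref{eq:g1}) it is neither $a$ nor $b$. If it is $v$, we are done. If it is $u$, then $g_{au},g_{bu}\leq-2(p_u-1)$ by (\ref{eq:g1}). Since $g^u_{ab}\leq g_{ab}$, formula (\ref{eq:g2}) forces $g_{au}=g_{bu}=0$.

Suppose next that $m_{ij}=n_i+n_j+\epsilon_{ij}$ on this set. Then
\[
3\leq g_{ab}=1-2n_v+\epsilon_{ab}-\epsilon_{va}-\epsilon_{vb}.
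\]
So $n_v=0$ and, say, $\epsilon_{vb}=-1$. Hence $g_{bu}=2+\epsilon_{bu}-\epsilon_{vu}\geq0$. If $g_{au}<0$, apply Lemma \ref{lem:elim}(2) to the pair $\{a,u\}$ with $i=b$. As $g_{ab}\geq3$, only $p_u=1$, $g_{bu}=0$ is possible. Then $g^u_{ab}>g_{ab}$ by (\ref{eq:g2}), a contradiction.

\medskip
Step 1 proves the assertion when $|I|=4$. Together with (\ref{eq:g2}), it also shows that for $u\notin\{v,a,b\}$,
\begin{equation}\label{eq:T}
u\in T\iff p_u=1\text{ and }g_{au}=g_{bu}=0.
\end{equation}

\noindent
\emph{Step 2. If $g_{uw}<0$, then $u\in T$ or $w\in T$.}

Suppose $u,w\notin T$. By Step 1 we have $u,w\notin\{a,b\}$, and Lemma \ref{lem:elim} applies to $\{v,a,b,u,w\}$. So $m'=m+\mathbf{1}_{uw}$ is free on $U=\{a,b,u,w\}$.

We show that $m'|_U$ has no free vertex. One of $g_{bu},g_{bw}$ is zero and $g_{ab}\geq3$, so $a$ is not a free vertex, by (\ref{eq:g2}). The same holds for $b$. If $u$ is a free vertex, then (\ref{eq:g2}) gives
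\[
g_{iw}-g_{iu}-g_{uw}-1\geq2(p_u-1)\qquad(i=a,b).
\]
Under $(\mathrm{F}_i^w)$ the left side is at most $p_u-m_{uw}-1\leq p_u-2$, which is impossible. Under $(\mathrm{B}_i)$ it is at most $1-2g_{iu}$, which forces $(\mathrm{F}_i^u)$. So $(\mathrm{F}_a^u)$ and $(\mathrm{F}_b^u)$ both hold, contrary to (\ref{eq:T}). The vertex $w$ is excluded in the same way.

By the case of four vertices, $m'|_U$ is balanced, so it satisfies $(*)$. By (\ref{eq:g1}), its three sums are, up to a common constant,
\[
s_1=g_{ab}+g_{uw}+1\geq g_{uw}+4,\qquad s_2=g_{au}+g_{bw},\qquad s_3=g_{aw}+g_{bu}.
\]
Alternatives of type $(\mathrm{F})$ cannot hold for both $a$ and $b$, by (\ref{eq:T}) and because $p_u,p_w$ are not both $1$. So we may assume $(\mathrm{B}_b)$. Exchanging $u$ and $w$ if necessary, we may also assume that $g_{au}=0$ and that $(\mathrm{F}_a^u)$ or $(\mathrm{B}_a)$ holds. Then $s_2\leq g_{uw}+2-g_{bu}$, and $s_1-s_2\leq2$ forces
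\[
g_{ab}=3,\qquad g_{bu}=0,\qquad g_{bw}=g_{uw}+2.
\]
By (\ref{eq:T}), $p_u\neq1$, so $(\mathrm{B}_a)$ holds. Now $s_1-s_3\leq2$ forces $g_{aw}=g_{uw}+2$. By (\ref{eq:g1}), all four triples in $U$ are then even for $m'$. Since $s_1=s_2+2$, this contradicts $(*)$.

\medskip\noindent
\emph{Step 3. If $v\in T$ minimizes $\sum_{i\neq v}m_{vi}$ over $T$, then $v$ is a free vertex.}

Suppose $g_{uw}<0$. By Step 2 we may assume $u\in T$. By (\ref{eq:T}), $p_u=1$, so $g_{ui}=m_{ui}-m_{vi}$ for all $i\neq u,v$. This number vanishes for $i\in T\cup\{a,b\}$, again by (\ref{eq:T}). By the choice of $v$, there is a vertex $i$ with $g_{ui}>0$. Neither $w$ nor $i$ lies in $T\cup\{a,b\}$.

By Step 2, $\{u,w\}$ is the only pair in $U=\{a,b,u,w,i\}$ on which $g$ is negative. So Lemma \ref{lem:elim} applies to $U\cup\{v\}$. Both $(\mathrm{F}_i^u)$ and $(\mathrm{F}_i^w)$ fail, and $(\mathrm{B}_i)$ gives
\[
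g_{uw}=-1,\qquad g_{iu}=1,\qquad g_{iw}=0.
\]
Moreover $m'=m+\mathbf{1}_{uw}$ is free on $U$. The set $T$ formed for $m'|_U$ is $\{u\}$, so $u$ is a free vertex of $m'|_U$ by Step 2. But by (\ref{eq:g2}), the value of $g^u_{iw}$ for $m'$ is $g_{iw}-g_{iu}-(g_{uw}+1)=-1$. This contradiction completes the proof.
\end{pf}

\section{Some consequences}\label{sec:concl}

We first describe the effect of the shift in type $A$.

\begin{Cor}\label{cor:A}
Let $m$ be a positive multiplicity on the braid arrangement. If $m+2$ is free, then so is $m$. Moreover, $m+2k$ is free for all $k\geq0$ if and only if $m$ satisfies (\ref{eq:dv}).
\end{Cor}
\begin{pf}
Condition (\ref{eq:dv}) is unchanged by $m\mapsto m+2$, and $m+2k$ is balanced for large $k$. So the second assertion follows from the first and Theorem \ref{thm:known}(1).

We prove the first by induction on $|I|$. If $m$ has a free vertex, we delete it and are done. Suppose it has none. Then $m+2$ has none either, so (\ref{eq:dv}) holds by Theorem \ref{thm:braid}. It remains to show that $m$ is balanced.

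Suppose $g^v_{ab}\geq3$. By $(*)$ and (\ref{eq:g1}), any three numbers $g_{ij},g_{is},g_{js}$ differ by at most $2$, and they are equal if they are all odd. So $g_{au},g_{bu}\geq1$ for all $u\notin\{v,a,b\}$. If $g_{uw}<0$, then $g_{uw}=-1$ and $g_{au}=g_{aw}=1$, which is impossible. Hence $v$ is a free vertex, a contradiction.
\end{pf}

\begin{Cor}\label{cor:ADE}
Let $W$ be of type $A$, $D$ or $E$. There is a finite set $\mathcal{E}_W$ of multiplicities, empty in type $A$, with the following property. If $m$ is free and balanced, with exponents $(d_i)$, then $m+2k$ is free with exponents $(d_i+kh)$ whenever $m+2k\notin\mathcal{E}_W$. If $m$ is free but not balanced, this conclusion fails for almost all $k$.
\end{Cor}
\begin{pf}
Since $m+2k$ is balanced for large $k$, we have $\Delta_X^\infty(m)\leq1$. So (\ref{eq:cond}) holds exactly when $m$ is balanced, and the last assertion follows from Theorem \ref{thm:main}.

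Let $m$ be free and balanced. Then $m+2k$ is free for large $k$. Whenever $m+2k$ is free, its exponents are $(d_i+kh)$, as one sees by applying Theorem \ref{thm:main} to both $m$ and $m+2k$. In type $A$, freeness for large $k$ implies (\ref{eq:dv}), and hence freeness for all $k\geq1$, by Theorem \ref{thm:known}(1).

In types $D$ and $E$, the same argument shows that $(*)$ holds in every localization of type $A_3$. Any two distinct non-orthogonal hyperplanes can be written as $x_1=x_2$ and $x_1=x_3$ in a localization of type $D_4$. Put
\begin{gather*}
e_0=m(x_1-x_2)-m(x_1-x_3),\qquad e_1=m(x_1+x_2)-m(x_1+x_3),\\
e_2=m(x_3-x_4)-m(x_2-x_4).
\end{gather*}
Then $|e_i+e_j|\leq2$ for $i\neq j$ by $(*)$, so $|e_0|\leq3$. As $W$ is irreducible, $\max m-\min m$ is bounded in terms of $W$. So the free balanced multiplicities lie in finitely many classes modulo even constants. Each of these classes has only finitely many non-free members, and we take these as $\mathcal{E}_W$.
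\end{pf}

Finally we show that exceptional values of $k$ occur in Theorem \ref{thm:main}, and that they cannot be bounded in terms of $W$. Another irregular jump of the exponents in type $B_2$, found by computer, is recorded in \cite{mae}.

\begin{Prop}\label{prop:b2}
For $n\geq1$, give the lines $x$, $y$, $x-y$, $x+y$ the multiplicities $m=(0,\,8n-1,\,10n-1,\,10n-4)$. For $k\geq0$, the two exponents of $m+2k$ are equal if and only if $k\neq n$.
\end{Prop}
\begin{pf}
Write $m+2k=(a,b,r+3,r)$ and $d=|m+2k|/2-1=14n-4+4k$. The exponents differ if and only if $\D(m+2k)$ contains a nonzero element $f\,\partial/\partial x+g\,\partial/\partial y$ of degree $d$. Set $y=1$. The first two lines require that $x^a\mid f$ and $\deg g\leq d-b$. Put
\[
p=f_{\rm odd}-g_{\rm even},\qquad q=f_{\rm even}-g_{\rm odd}.
\]
The other two lines require that, at $x=1$, both $p$ and $q$ vanish to order at least $r$, and $p+q$ to order at least $r+3$.

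The exponents of $x$ in $x^{1-a}p$ range over the set
\[
Z=\{2,4,\dots,d-a\}\cup\{1-a,3-a,\dots,d-b-a\}
\]
of $r+1$ nonzero integers. Those in $x^{-a}q$ range over $Z\cup\{0\}$. Put $x=e^u$. The divided difference of $z\mapsto e^{zu}$ over $Z$ is a multiple of $P=u^r(1+\mu u+\cdots)$, where $\mu$ is the mean of $Z$. By the Vandermonde determinant, vanishing to order $r$ means that $x^{-a}p$ is a multiple of $e^{-u}P$, and that $x^{-a}q$ is a combination of $P$ and $\int_0^uP$. So a nonzero solution exists if and only if
\begin{align*}
(1-e^{-u})P&=u^{r+1}\bigl(1+(\mu-\tfrac12)u+\cdots\bigr),\\
(r+1)\textstyle\int_0^uP&=u^{r+1}\bigl(1+\tfrac{r+1}{r+2}\mu u+\cdots\bigr)
\end{align*}
agree modulo $u^{r+3}$, that is, $\mu=(r+2)/2$. Summing the elements of $Z$ gives
\[
(r+1)\Bigl(\mu-\frac{r+2}{2}\Bigr)=2(n-k)(4n-1+k),
\]
which vanishes only for $k=n$.
\end{pf}

In this example the exception arises in rank two, and it affects only the exponents. We have not been able to decide whether rank two accounts for every exception.

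\begin{Problem}\normalfont
Let $m$ be free and satisfy (\ref{eq:cond}). Is $m+2k$ free for every $k$ such that $\Delta_X(m+2k)=\Delta_X(m)$ for all $X\in L$? In particular, can $\mathcal{E}_W$ be taken empty in types $D$ and $E$?
\end{Problem}

\end{document}
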